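\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The complete spectrum of a Bloch-Torrey vector operator on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $\epsilon>0$, the spectrum of the Bloch-Torrey operator in $L^2(\R,\C^3)$ with an affine magnetic field of varying direction. Apart from $\R_+$, it consists of two conjugate infinite sequences of simple eigenvalues. They are analytic in $\epsilon$ and obey a Bohr-Sommerfeld rule up to an error $C\epsilon^2$, with $C$ independent of both $\epsilon$ and the index. For small $\epsilon$ we also obtain the exact order of the resolvent in $\Re\Lambda\le\varrho\epsilon$, and its leading asymptotics inside the pseudospectrum.
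\end{abstract}

\section{Introduction}
\subsection{The Bloch-Torrey operator}
When relaxation is neglected, the magnetization in Torrey's model \cite{To} obeys $\partial_t{\bf m}=D\Delta{\bf m}-\gamma\,{\bf b}\times{\bf m}$. This system splits into scalar equations if the direction of ${\bf b}$ is constant. The simplest field for which it does not split is an affine function of one variable with varying direction. After normalization it leads to
\begin{equation}\label{B}
\B_\epsilon=-\epsilon^2\frac{d^2}{dx^2}+M(x),\qquad
M(x)=\begin{pmatrix}0&x&0\\-x&0&1\\0&-1&0\end{pmatrix},
\end{equation}
with domain $\{{\bf u}\in H^2(\R,\C^3)\,|\,M{\bf u}\in L^2\}$.

This operator was studied by Almog and Helffer \cite{AH}. We use the following facts from their Section 2. The operator $\B_\epsilon$ is maximally accretive. Its spectrum is invariant under conjugation and contains $\R_+=[0,\infty)$, and the rest of the spectrum consists of isolated eigenvalues of finite multiplicity.

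Their main result \cite[Theorem 1.2]{AH} concerns the limit $\epsilon\to0$. For each fixed $n\geq1$ it gives an eigenvalue within $\OO(\epsilon^2)$ of
\[
\kappa_n^0(\epsilon)=i+(1+i)(n-\tfrac12)\epsilon ,
\]
together with an upper bound for the resolvent in $\Re\Lambda\le\varrho\epsilon$. They also exclude spectrum from $0<|\Im\Lambda|<1-\delta$ for small $\epsilon$. Here we find all the eigenvalues, with their multiplicities, and without any restriction on $\epsilon$.

\subsection{Main statements}
We write $\Lambda=\Lambda_r+i\Lambda_i$ and $Q=\{\Lambda_r>0,\ \Lambda_i>0\}$. Roots and logarithms are principal unless otherwise stated. Define the action
\begin{equation}\label{A}
A(\Lambda)=(\Lambda-i)\int_0^1\sqrt{\frac{t}{1-t}}\,\sqrt{2i+t(\Lambda-i)}\;dt .
\end{equation}
For $s>0$ the equation $A(\Lambda)=i\pi s$ has a unique solution $\kappa(s)\in Q$, and $\pi/4\le\arg(\kappa(s)-i)\le\pi/3$ (Lemma \ref{action}). We also need Binet's function, holomorphic in $\Re k>0$ and real for $k>0$:
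\[
J(k)=\log\Gamma(1+k)-(k+\tfrac12)\log k+k-\tfrac12\log2\pi .
\]

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that the following holds for every $\epsilon>0$.
\begin{itemize}
\item $\B_\epsilon$ has no real eigenvalue, and
\[
\sigma(\B_\epsilon)=\R_+\cup\{\kappa_n(\epsilon),\overline{\kappa_n(\epsilon)}\,|\,n\ge1\}.
\]
The $\kappa_n(\epsilon)\in Q$ are pairwise distinct, algebraically simple, and real analytic in $\epsilon\in(0,\infty)$.
\item For all $n\ge1$,
\begin{equation}\label{BS}
\big|\kappa_n(\epsilon)-\kappa\big((n-\tfrac12)\epsilon\big)\big|\le C\epsilon^2 .
\end{equation}
\item Whenever $|\kappa_n|\ge C\epsilon^2$ (in particular for all $n$ if $\epsilon$ is small),
\begin{equation}\label{BS2}
\Big|\frac{A(\kappa_n)}{\epsilon}-2J\Big(\frac1{8\epsilon\sqrt{\kappa_n}}\Big)-i\pi(n-\tfrac12)\Big|\le\frac{C\epsilon}{|\kappa_n|^{1/2}} .
\end{equation}
\end{itemize}
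Moreover, for fixed $n$ and $\epsilon\to0$,
\begin{equation}\label{small}
\kappa_n(\epsilon)=\kappa_n^0(\epsilon)+\Big(\frac{13}{32}-\frac38(n-\tfrac12)^2\Big)\epsilon^2+\OO(\epsilon^3),
\end{equation}
and for fixed $\epsilon$ and $n\to\infty$,
\begin{equation}\label{large}
\kappa_n(\epsilon)^{3/2}=\frac{3\pi i\epsilon}{4}\Big(n-\frac13\Big)+\frac\epsilon4\log\frac{48\epsilon^4n}{\pi^2}+\OO(n^{-1/3}\log n).
\end{equation}
\end{theorem}
Since $\kappa(s)=i+(1+i)s-\frac38s^2+\OO(s^3)$, the expansion \eqref{small} shows that the order $\epsilon^2$ in \eqref{BS} is optimal.

To state the resolvent estimates, set $\tau=(1-\Lambda_i^{-2})^{1/2}$ for $|\Lambda_i|>1$, and
\[
\delta_\epsilon(\Lambda)=\begin{cases}
\dist(\Lambda,\sigma(\B_\epsilon)),&|\Lambda_i|\le1,\\
\min\big\{\dist(\Lambda,\sigma(\B_\epsilon)),\ \epsilon+(\epsilon\tau)^{2/3}+|\Lambda_r|\big\},&|\Lambda_i|>1.
\end{cases}
\]

\begin{theorem}\label{T2}~
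\begin{itemize}
\item For every $\varrho>0$ there are $C,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$ and all $\Lambda\notin\sigma(\B_\epsilon)$ with $\Lambda_r\le\varrho\epsilon$,
\begin{equation}\label{R1}
\frac{1}{C\,\delta_\epsilon(\Lambda)}\le\|(\B_\epsilon-\Lambda)^{-1}\|\le\frac{C}{\delta_\epsilon(\Lambda)} .
\end{equation}
\item Let $\mathcal K\subset i+Q$ be compact. As $\epsilon\to0$, uniformly for $\Lambda\in\mathcal K\setminus\sigma(\B_\epsilon)$,
\begin{equation}\label{R2}
\|(\B_\epsilon-\Lambda)^{-1}\|=\Big(\frac{\pi}{2\epsilon\tau\sqrt{\Lambda_r}}\Big)^{1/2}\frac{e^{h(\Lambda)/\epsilon}}{\min_\pm|F\pm i|}\,\big(1+\OO(\epsilon)\big).
\end{equation}
Here $F=e^{A(\Lambda)/\epsilon}(1+\OO(\epsilon))$ is the Stokes multiplier \eqref{F}, and
\[
h(\Lambda)=2\int_0^{\sqrt{\Lambda_r}}\Re\sqrt{(\xi^2-\Lambda)^2+1}\;d\xi>\max\{0,\Re A(\Lambda)\}.
\]
\end{itemize}
\end{theorem}

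\begin{remark}
In the arXiv version of \cite{AH}, to which we refer throughout, the bound stated outside the discs of radius $\hat R\epsilon^2$ about $\kappa_n^0$ and $\overline{\kappa_n^0}$ is $C(1+\epsilon^{2/3}|\Lambda_i|^{-2}+\hat R^{-1}\epsilon^{-5/3})$. The exponent $5/3$ cannot be correct, because the norm of the resolvent is at least $1/\dist(\Lambda,\sigma(\B_\epsilon))$. On the same set, \eqref{R1} gives $C(|\Lambda_i|^{-1}+\hat R^{-1}\epsilon^{-2})$. We do not claim that \eqref{R2} is uniform up to the boundary of $i+Q$ or at infinity.
\end{remark}

Most of the literature treats the scalar operator $-\epsilon^2\Delta+iV$; see \cite{GH,HKR}. For potentials with critical points, resolvent bounds were obtained by Coti Zelati and Gallay \cite{CG}. Arnaiz, Bony and Michel \cite{ABM} recently found the eigenvalues in $\Re\Lambda\le\varrho\epsilon$ for Morse potentials, and treated degenerate critical points as well. The scalar estimates in Section \ref{half} follow the ideas of these two papers. Formula \eqref{R2} is an analogue of that of Bordeaux Montrieux \cite{BM} for the complex Airy operator. For \eqref{B} we know of no result beyond \cite{AH}.

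The Fourier reduction in Section \ref{setting} is taken from \cite{AH}. Stokes multipliers and their Wronskian relations go back to Sibuya \cite{Si} and Voros \cite{Vo}, energy identities along complex paths to Hille \cite{Hi}, and the WKB solutions we use to \cite{Ol,GG,FLN}. Simplicity is proved by attaching to each eigenvalue an integer that is constant under deformation. This is the strategy of Loeffel and Martin \cite{LM} and of Grecchi and Martinez \cite{GM} for anharmonic oscillators, where the integer counts nodes. Ours is read off from $\log F$. The two main new steps are that $F$ never vanishes (Proposition \ref{nonzero}) and an estimate of $F$ that is uniform in both $\Lambda$ and $\epsilon$ (Proposition \ref{asym}).

Section 2 contains the exact properties of the spectral problem. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} in Section 4.

\section{Properties of the spectral problem}
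By conjugation we may assume $\Lambda_i\ge0$. We denote the $L^2$ norm by $\|\cdot\|$ and set $\langle x\rangle=(1+|x|^2)^{1/2}$. In Sections 2 and 3 the constants $c,C>0$ are absolute.

\subsection{Problem setting}\label{setting}
Let $\hat f(\xi)=(2\pi\epsilon)^{-1/2}\int e^{-ix\xi/\epsilon}f(x)\,dx$, and set
\[
p=\xi^2-\Lambda,\qquad {\bf U}=(v,u,w)=(i\hat u_1,\hat u_2,\hat u_3).
\]
The equation $(\B_\epsilon-\Lambda){\bf u}={\bf f}$ is unitarily equivalent to
\begin{equation}\label{sys3}
pv-\epsilon u'=g_1,\qquad pu-\epsilon v'+w=g_2,\qquad pw-u=g_3,
\end{equation}
with $u,v\in H^1$ and $\xi^2{\bf U}\in L^2$. If ${\bf g}=0$ and $\Lambda_i>0$, then $w=u/p$ and $U=(u,v)$ solves
\begin{equation}\label{sys}
\epsilon u'=pv,\qquad \epsilon v'=(p+p^{-1})u .
\end{equation}
Boldface will denote the triple $(v,u,u/p)$ attached to a solution of \eqref{sys}. If $U$ solves \eqref{sys}, so does $\check U(\xi)=(u(-\xi),-v(-\xi))$.

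Let $[U,\tilde U]=u\tilde v-v\tilde u$ and $\Sigma={\rm diag}(-1,1,-1)$. If ${\bf U}$ solves \eqref{sys3} and $\tilde U$ solves \eqref{sys}, then, with the bilinear dot product,
\begin{equation}\label{wr}
\epsilon[U,\tilde U]'=\Sigma\tilde{\bf U}\cdot{\bf g}.
\end{equation}

\begin{lemma}\label{apriori}
$\B_\epsilon$ has no real eigenvalue. Every eigenvalue with $\Lambda_i>0$ lies in $Q$ and satisfies $|\Lambda|\ge1/4$. If $\Lambda_j\in Q$ are eigenvalues of $\B_{\epsilon_j}$ and $(\Lambda_j,\epsilon_j)\to(\Lambda,\epsilon)$ with $\epsilon>0$, then $\Lambda\in Q$ and $\Lambda$ is an eigenvalue of $\B_\epsilon$.
\end{lemma}
\begin{proof}
An eigenfunction satisfies
\begin{equation}\label{en}
\epsilon(u\bar v)'=p|v|^2+\bar p|u|^2+p|w|^2 .
\end{equation}
Integrating the real part gives $\|\xi{\bf U}\|^2=\Lambda_r\|{\bf U}\|^2$, so $\Lambda_r>0$.

Suppose that $\Lambda$ is real. Since $u$ is continuous and $u/p\in L^2$, we have $u(\pm\sqrt\Lambda)=0$. So $\Re(u\bar v)$ vanishes at $\pm\sqrt\Lambda$ and at $\pm\infty$. Its derivative $\epsilon^{-1}p|{\bf U}|^2$ has constant sign between consecutive such points. Hence ${\bf U}=0$.

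Now let $\Lambda_i>0$. The imaginary part of \eqref{en} gives $\|u\|^2=\|v\|^2+\|w\|^2$. Normalize $\|u\|=1$, so that $X:=\|\xi u\|$ satisfies $X^2\le2\Lambda_r$. Testing $\epsilon^2u''=2\epsilon\xi v+(p^2+1)u$ against $u$ yields
\begin{equation}\label{en2}
\epsilon^2\|u'\|^2+\|(\xi^2-\Lambda_r)u\|^2+1-\Lambda_i^2\le2\epsilon X .
\end{equation}
By Heisenberg's inequality $\|u'\|\ge1/(2X)$. Therefore
\[
1-\Lambda_i^2\le2\epsilon X-\frac{\epsilon^2}{4X^2}\le4X^4\le16\Lambda_r^2,
\]
and $|\Lambda|\ge1/4$.

Finally, along a convergent sequence $(\Lambda_j,\epsilon_j)$, \eqref{en2} and \eqref{sys3} bound $u_j,v_j$ in $H^1$ and $\xi^2{\bf U}_j$ in $L^2$. A subsequence of ${\bf U}_j$ converges weakly, and $u_j$ converges strongly. The limit is an eigenfunction, so $\Lambda$ is not real and lies in $Q$.
\end{proof}

\subsection{The Stokes multiplier}
For $\Lambda\in Q$, the solutions of \eqref{sys} are holomorphic in the simply connected domain
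\[
\Omega=\C\setminus\pm\big(\sqrt\Lambda+e^{i\pi/3}\R_+\big),
\]
which contains both axes. Let $z(\xi)=(\xi^3/3-\Lambda\xi)/\epsilon$. Since $\epsilon(u\pm v)'=\pm p(u\pm v)\pm u/p$ and $1/p=\OO(\xi^{-2})$, the classical theory of irregular singular points \cite{Ol,Si} provides unique solutions $U_0,U_1$ with
\[
U_j=e^{-z}\big((1,-1)+o(1)\big)\qquad(\xi\to\infty).
\]
This holds in closed subsectors of $-\frac\pi2<\arg\xi<\frac\pi3$ for $j=0$, and of $\frac\pi3<\arg\xi<\frac{7\pi}6$ for $j=1$. The solutions are holomorphic in $\Lambda$ and continuous in $(\Lambda,\epsilon)$, and the asymptotics is locally uniform in these parameters.

Letting $\xi\to+\infty$ gives $[U_0,\check U_1]=2$. Define
\begin{equation}\label{F}
F(\Lambda,\epsilon)=\frac1{2i}[U_0,U_1],\qquad D_j(\Lambda,\epsilon)=u_j(0)v_j(0).
\end{equation}
Evaluating both Wronskians at $\xi=0$, we find
\begin{equation}\label{FD}
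1+F^2=D_0D_1 .
\end{equation}

\begin{lemma}\label{det}
The eigenvalues in $Q$ are the zeros of $D_0$. A simple zero is an algebraically simple eigenvalue. Furthermore, $D_1\ne0$ if $|\Lambda|\ge1$.
\end{lemma}
\begin{proof}
An eigenfunction is a multiple of $U_0$ and of $\check U_0$, and $[U_0,\check U_0]=-2D_0$. This proves the first claim and shows that the eigenspace is a line.

Suppose that \eqref{sys3} can be solved with ${\bf g}={\bf U}_0$. By \eqref{wr}, the even function $\Sigma{\bf U}_0\cdot{\bf U}_0$ then has integral zero. Now $\partial_\Lambda{\bf U}_0$ solves \eqref{sys3} on $\R_+$ with ${\bf g}={\bf U}_0$ and decays at $+\infty$. Hence \eqref{wr} gives $[\partial_\Lambda U_0,U_0](0)=0$. As $u_0(0)$ or $v_0(0)$ vanishes, this says that $\partial_\Lambda D_0=0$.

For the last claim, take $\xi=is$ with $s>0$. Then $|p|>|\Lambda|\ge1$ and
\[
\epsilon\frac d{ds}\Re(u_1\bar v_1)=\Lambda_i\big(|v_1|^2+(1-|p|^{-2})|u_1|^2\big)>0 .
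\]
Since $U_1(is)=\OO(e^{-\Lambda_is/\epsilon})$, we get $\Re(u_1\bar v_1)(0)<0$.
\end{proof}

\begin{proposition}\label{nonzero}
$F(\Lambda,\epsilon)\ne0$ for all $\Lambda\in Q$ and all $\epsilon>0$.
\end{proposition}
\begin{proof}
Suppose that $U_0$ is a multiple of $U_1$, and let $y=u_0+v_0$. We have $u_0=p(\epsilon y'-py)$, so $y\not\equiv0$. Inserting this in $\epsilon u_0'=p(y-u_0)$ gives
\begin{equation}\label{y}
\epsilon^2(py')'=p\,(p^2+4\epsilon\xi+1)\,y .
\end{equation}
Write $\sqrt\Lambda=re^{i\theta}$, where $0<\theta<\pi/4$, and set $H=\epsilon^2\Im(e^{-i\theta}py'\bar y)$. Along a curve $\xi(s)$,
\begin{equation}\label{H}
\dot H=\epsilon^2|y'|^2\,\Im\big(e^{-i\theta}p\,\overline{\dot\xi}\,\big)+|y|^2\,\Im\big(e^{-i\theta}p\,\dot\xi\,(p^2+4\epsilon\xi+1)\big).
\end{equation}
We use two curves from $\sqrt\Lambda$ to infinity.

\emph{The right curve} is $\xi=\sqrt{\Lambda+s}$, $s>0$. It lies in $\Omega$, and on it $p=s$, $\dot\xi=1/(2\xi)$ and $0<\arg\xi<\theta$. Both imaginary parts in \eqref{H} are negative, and $H\to0$ at infinity by the decay of $U_0$. Hence $H_R:=\lim_{s\to0}H>0$.

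\emph{The left curve} is the branch of
\[
Z(\xi):=\tfrac13(\xi-\sqrt\Lambda)^2(\xi+2\sqrt\Lambda)=e^{i\theta}s,\qquad s>0,
\]
that leaves $\sqrt\Lambda$ in the direction $-1$. Since $Z'=p$, it satisfies $p\dot\xi=e^{i\theta}$. It starts into the sector $\mathcal S=\{\theta<\arg\xi<\pi-\theta\}$, which contains no zero of $p$. At the boundary points $\xi=\rho e^{i\theta}$ and $\xi=-\rho e^{-i\theta}$, the quantity $\Im(e^{-i\theta}Z)$ equals, respectively,
\[
\tfrac13(\rho-r)^2(\rho+2r)\sin2\theta\qquad\text{and}\qquad\tfrac13\rho^3\sin4\theta+\tfrac23r^3\sin2\theta .
\]
These are positive except at $\sqrt\Lambda$. So the curve stays in $\mathcal S$ and goes to infinity, necessarily with $\arg\xi\to(2\pi+\theta)/3$. In this direction $U_1$ decays.

Next, $\frac d{ds}p^2=4e^{i\theta}\xi$ and $\mathcal S$ is a convex cone, so $2\theta<\arg p^2<\pi$. Thus $\dot\xi^2=e^{2i\theta}/p^2$ is never negative. Hence $\Re\dot\xi<0$ throughout, and the curve lies in $\Omega$. Identity \eqref{H} becomes
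\[
\dot H=\epsilon^2|y'|^2|p|^{-2}\Im(e^{-2i\theta}p^2)+|y|^2\Im(p^2+4\epsilon\xi)\ge0 .
\]
Hence $H_L:=\lim_{s\to0}H\le0$.

Finally, $t=\xi-\sqrt\Lambda=0$ is a regular singular point of \eqref{y} with double exponent $0$. So
\[
y=c_1\log t+c_2+\OO(t\log t),\qquad py'=2\sqrt\Lambda\,c_1+\OO(t\log t),
\]
where $-5\pi/3<\arg t<\pi/3$ in $\Omega$. Consequently
\[
H=2r\epsilon^2\big(\Im(c_1\bar c_2)-|c_1|^2\arg t\big)+o(1).
\]
We have $\arg t\to-\theta$ on the right curve and $\arg t\to-\pi$ on the left one. Thus $H_R-H_L=-2r\epsilon^2|c_1|^2(\pi-\theta)\le0$, a contradiction.
\end{proof}

\subsection{The action}
\begin{lemma}\label{action}
For $\Lambda,\Lambda'\in\overline Q$,
\begin{equation}\label{lip}
|A(\Lambda)-A(\Lambda')|\ge c\,(1+|\Lambda|)^{1/2}|\Lambda-\Lambda'| .
\end{equation}
For $s>0$ there is a unique $\kappa(s)\in Q$ with $A(\kappa(s))=i\pi s$. It satisfies $\pi/4\le\arg(\kappa(s)-i)\le\pi/3$ and $c\le|\kappa(s)|/(1+s^{2/3})\le C$.
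\end{lemma}
\begin{proof}
Let $\lambda_t=(1-t)i+t\Lambda$. Differentiating \eqref{A} and integrating by parts gives
\[
A'(\Lambda)=\int_0^1\frac{\lambda_t}{\sqrt{\lambda_t+i}}\,\frac{dt}{\sqrt{t(1-t)}} .
\]
On $\overline Q$ the argument of the integrand lies in $[-\pi/4,\pi/4]$, and $|\lambda_t|\ge\max(1-t,t|\Lambda|)$. Hence $\Re A'\ge c(1+|\Lambda|)^{1/2}$. Integration along the segment $[\Lambda,\Lambda']$ gives \eqref{lip}.

Solve $\dot\kappa=i\pi/A'(\kappa)$ with $\kappa(0)=i$, so that $\dot\kappa(0)=1+i$. As long as $\kappa\in\overline Q$, the derivative $\dot\kappa$ is bounded and $\Im\dot\kappa>0$. With $\phi=\arg(\kappa-i)$, formula \eqref{A} gives
\[
\tfrac32\phi\le\arg A(\kappa)=\tfrac\pi2\le\phi+\tfrac\pi4 .
\]
So $\kappa$ stays in the stated sector and exists for all $s>0$. By \eqref{A} and \eqref{lip}, $|A(\Lambda)|$ is comparable to $(1+|\Lambda|)^{1/2}|\Lambda-i|$, which gives the size of $\kappa(s)$.
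\end{proof}

\section{Point spectrum}
\subsection{WKB solutions}\label{wkb}
Let $\Cc$ be a piecewise smooth path ending at infinity, on which $p\ne0,\pm i$. Choose along it continuous determinations of $q=(p^2+1)^{1/2}$ and of $\gamma^{1/2}$, where $\gamma=q/p$. Set
\[
dS=\frac{q\,d\xi}{\epsilon},\qquad\omega=\frac{d\gamma}{2\gamma}=-\frac{dp}{2pq^2},\qquad\eta=\frac{\omega}{dS}=-\frac{\epsilon\xi}{pq^3}.
\]
The substitution
\begin{equation}\label{ansatz}
U=e^{-S}\big(\gamma^{-1/2}(\alpha+\beta),\ \gamma^{1/2}(\alpha-\beta)\big)
\end{equation}
turns \eqref{sys} into $d\alpha=2\alpha\,dS+\beta\omega$ and $d\beta=\alpha\omega$.

Suppose that $\Re S$ is nondecreasing along $\Cc$ and that $\int_\Cc|\omega|<\infty$. The solution with $(\alpha,\beta)\to(0,1)$ at the end of $\Cc$ is given by
\begin{equation}\label{volt}
\alpha(r)=-\int_r^\infty e^{2S(r)-2S(t)}\beta(t)\,\omega(t),\qquad
\beta(r)=1+\int_r^\infty K(r,t)\beta(t)\,\omega(t),
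\end{equation}
where $K(r,t)=\int_r^te^{2S(s)-2S(t)}\omega(s)$. For any subarc $I$ preceding $t$, a direct bound and an integration by parts give
\begin{equation}\label{ibp}
\Big|\int_Ie^{2S(s)-2S(t)}\omega(s)\Big|\le\min\Big\{\int_I|\omega|,\ \mathcal V(I)\Big\},\qquad\mathcal V(I)=\sup_I|\eta|+\int_I|d\eta| .
\end{equation}
Hence the Volterra equation for $\beta$ has a unique bounded solution. With constants depending only on $\int_\Cc|\omega|$,
\begin{equation}\label{err}
|\alpha|+|\beta|=\OO(1),\qquad|\alpha|+|\beta-1|=\OO(\mathcal V(\Cc)).
\end{equation}

\subsection{A uniform estimate of the Stokes multiplier}
\begin{proposition}\label{asym}
Let $\epsilon>0$, $\Lambda\in Q$, $|\Lambda|\ge1/4$ and $k=1/(8\epsilon\sqrt\Lambda)$. Then
\[
\big|F(\Lambda,\epsilon)\,e^{-A(\Lambda)/\epsilon+2J(k)}-1\big|\le C\epsilon|\Lambda|^{-1/2}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the path.} We use $p$ as the variable, with $\xi=\sqrt{p+\Lambda}$. Let $\Cc$ be the polygonal line through $-\infty,-\frac18,-\frac i{64},\frac18,+\infty$, and let $\Cc_0=\Cc\cap\{|p|\le|\Lambda|/2\}$. Take the principal value of $q$, and $S=\int_0^pq\,dp/(2\epsilon\xi)$.

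On $\Cc_0$ we have $-\pi/12\le\arg\xi\le\pi/3$ and $|\arg(q\,dp)|\le\pi/12$. Hence
\begin{equation}\label{prog}
\Re dS\ge c\,|dS|\quad\text{on }\Cc_0 .
\end{equation}
Outside $\Cc_0$ the variable $p$ is real and $0<\arg\xi<\pi/2$, so $\Re dS\ge0$. The image of $\Cc$ lies in $\Omega$, since $\Re\xi>0$ and $\xi-\sqrt\Lambda=p/(\xi+\sqrt\Lambda)$ has argument in $[-3\pi/2,\pi/12]$. Also $\int_\Cc\langle p\rangle|\omega|\le C$. Thus Section \ref{wkb} applies, and we set $T=\beta(-\infty)$.

\emph{Step 2: $F=e^{A/\epsilon}T$.} Choose $\gamma^{1/2}\to1$ as $p\to+\infty$. Then $\gamma^{1/2}\to i$ as $p\to-\infty$, where $\arg\xi\to\pi/2$. Let $c_\pm=\lim_{p\to\pm\infty}(\pm S-z)$. The solution \eqref{ansatz} equals $e^{-c_+}U_0$. Computing its Wronskian with $U_1$ as $p\to-\infty$ gives $F=e^{c_++c_-}T$. Since $\epsilon z(\sqrt\Lambda)=-\frac23\Lambda^{3/2}$,
\begin{equation}\label{A2}
\epsilon(c_++c_-)=\frac43\Lambda^{3/2}+\frac12\int_\R\frac{\sqrt{p^2+1}-|p|}{\sqrt{p+\Lambda}}\,dp .
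\end{equation}
To identify this with $A(\Lambda)$, extend $q/(2\xi)$ from the real line as
\[
f(p)=\tfrac12\sqrt{p-i}\,\sqrt{\frac{p+i}{p+\Lambda}},
\]
which is holomorphic in the lower half-plane minus the segment $[-i,-\Lambda]$. Along the lower semicircle from $R$ to $-R$ we have $f\,dp=\epsilon\,dz+\OO(R^{-3/2})|dp|$, and $\xi$ is continued to the opposite of its principal value. As $z$ is odd, the integral of $f$ over this semicircle is $-\epsilon z|_{p=R}-\epsilon z|_{p=-R}+o(1)$. Therefore $\epsilon(c_++c_-)$ is the clockwise integral of $f$ around the segment. Shrinking the loop and setting $p=-i-t(\Lambda-i)$ gives \eqref{A}.

\emph{Step 3: the frozen system.} Replace $d\xi=dp/(2\xi)$ in \eqref{sys} by $dp/(2\sqrt\Lambda)$:
\begin{equation}\label{frozen}
\frac{du}{dp}=4kpv,\qquad\frac{dv}{dp}=4k(p+p^{-1})u .
\end{equation}
Section \ref{wkb} and \eqref{prog} apply on the same path, with the same form $\omega$ and with $\sqrt\Lambda$ in place of $\xi$ in $\eta$. We mark the resulting objects by a superscript $0$. As $p\to+\infty$,
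\[
S^0=4k\int_0^pq\,dp=2kp^2+k+2k\log(2p)+o(1).
\]
In the variable $\zeta=4kp^2$, system \eqref{frozen} is Whittaker's equation $u_{\zeta\zeta}=(\frac14+\frac k\zeta)u$. The function $W_{-k,1/2}$ behaves like $e^{-\zeta/2}\zeta^{-k}$ at infinity and equals $1/\Gamma(1+k)$ at $0$; see \cite[Chapter 7]{Ol}. Hence
\[
u^0=k^ke^{-k}W_{-k,1/2}(4kp^2),\qquad u^0(0)=\frac{k^ke^{-k}}{\Gamma(1+k)}.
\]
Near $p=0$ we get from \eqref{frozen}
\[
u^0=u^0(0)+\OO(p^2\log p),\qquad v^0=4ku^0(0)\log p+{\rm const}+o(1).
\]

Now $\tilde U(p)=U^0(-p)$, $p<0$, also solves \eqref{frozen}. As in Step 2, $[U^0,\tilde U]=2iT^0$. Continuing below the origin, where $\log(-p)=\log p+i\pi$, and letting $p\to0$, we find $[U^0,\tilde U]=4\pi ik\,u^0(0)^2$. Thus
\begin{equation}\label{T0}
T^0=\frac{2\pi k^{2k+1}e^{-2k}}{\Gamma(1+k)^2}=e^{-2J(k)},\qquad|T^0|\ge c\min(1,|k|).
\end{equation}
The inequality follows from Stirling's formula, since $|\arg k|\le\pi/4$.

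\emph{Step 4: comparison.} Let $m=\min(1,1/|k|)$. We claim that
\begin{equation}\label{KK}
|K(r,t)-K^0(r,t)|\le Cm\langle t\rangle/|\Lambda| .
\end{equation}
On $\Cc$ we have
\[
|\eta|\le C\epsilon|p+\Lambda|^{1/2}\langle p\rangle^{-4},\qquad
|d\eta/dp|\le C\epsilon\big(|p+\Lambda|^{1/2}\langle p\rangle^{-5}+|p+\Lambda|^{-1/2}\langle p\rangle^{-4}\big).
\]
So $\mathcal V(\Cc)\le C/|k|$. On each component $I$ of $\Cc\setminus\Cc_0$, moreover, $\mathcal V(I)\le C|k|^{-1}|\Lambda|^{-4}$ and $\int_I|\omega|\le C|\Lambda|^{-2}$. The same bounds hold for the frozen system.

By \eqref{ibp}, $|K|+|K^0|\le Cm$. This proves \eqref{KK} for $t\notin\Cc_0$. If $t\in\Cc_0$, then by \eqref{ibp} again the points $s\notin\Cc_0$ contribute at most $Cm/|\Lambda|$ to each kernel.

For $s,t\in\Cc_0$ put $L=|k|\int_s^t|q\,dp|$, so that $L\ge c|k||t-s|$. By \eqref{prog}, both $S(t)-S(s)$ and $S^0(t)-S^0(s)$ have real part at least $cL$. Since $|\sqrt\Lambda/\xi-1|\le C|p|/|\Lambda|$ on $\Cc_0$, they differ by at most $CL\langle s\rangle\langle t\rangle/|\Lambda|$. Hence
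\[
\big|e^{2S(s)-2S(t)}-e^{2S^0(s)-2S^0(t)}\big|\le\frac{C\langle s\rangle\langle t\rangle}{|\Lambda|}\,e^{-c|k||t-s|}.
\]
Integration against $|\omega(s)|\le C\langle s\rangle^{-3}|ds|$ completes the proof of \eqref{KK}.

Subtracting the two Volterra equations \eqref{volt} and using Gronwall's lemma gives $|T-T^0|\le Cm/|\Lambda|$. By \eqref{T0},
\[
|T/T^0-1|\le\frac{C}{|k||\Lambda|}=8C\epsilon|\Lambda|^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\paragraph{Labels.}
The set $Q\times(0,\infty)$ is simply connected. By Proposition \ref{nonzero} we can write $F=e^G$ on it, with $G$ continuous, and holomorphic in $\Lambda$. Take $C_0$ large. By Proposition \ref{asym} we can normalize $G$ so that, on the connected set where $|\Lambda|\ge\max(1/4,C_0\epsilon^2)$,
\begin{equation}\label{G}
|G-A/\epsilon+2J(k)|\le C\epsilon|\Lambda|^{-1/2}.
\end{equation}
Since $|J(k)|\le C/|k|$ for $|\arg k|\le\pi/4$, we also have on that set
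\begin{equation}\label{G2}
|\epsilon G-A|\le C\epsilon^2|\Lambda|^{1/2}.
\end{equation}

By \eqref{FD}, each zero of $D_0$ satisfies
\[
G=i\pi\nu,\qquad\nu=n-\tfrac12,
\]
for a unique $n\in\mathbb Z$. We call $n$ its label. Let $N_n(\epsilon)$ be the number of zeros of $D_0(\cdot,\epsilon)$ with label $n$, counted with multiplicity. By \eqref{G2} and \eqref{lip} with $\Lambda'=i$, such a zero satisfies
\begin{equation}\label{bound}
|\Lambda|<C_0\epsilon^2\qquad\text{or}\qquad|\Lambda-i|\le C(|\nu|\epsilon+\epsilon^2).
\end{equation}

\paragraph{$N_n$ is constant.}
By \eqref{bound} and Lemma \ref{apriori}, the pairs $(\Lambda,\epsilon)$ with label $n$ and with $\epsilon$ in a compact subset of $(0,\infty)$ form a compact subset of $Q\times(0,\infty)$. In particular $N_n(\epsilon)$ is finite.

Fix $\epsilon_*>0$. Surround the zeros with label $n$ by small disjoint closed discs that contain no other zero, and on which $|G-i\pi\nu|<1$ for $\epsilon$ near $\epsilon_*$. For such $\epsilon$, every zero in these discs has label $n$. Their number is constant by Rouch\'e's theorem. By compactness there is no zero with label $n$ elsewhere. So $N_n$ is locally constant, hence constant on $(0,\infty)$.

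\paragraph{The value of $N_n$.}
Fix $n$ and let $\epsilon\to0$. Since $|\Lambda|\ge1/4$, \eqref{bound} shows that a zero with label $n$ has the form $\Lambda=i+\epsilon\mu$, with $\mu$ bounded and $\Re\mu>0$. For such $\mu$, \eqref{G2} gives
\[
G=\frac\pi2(1+i)\mu+\OO(\epsilon).
\]
Thus $G=i\pi\nu$ forces $\mu=(1+i)\nu+\OO(\epsilon)$. This is impossible for $n\le0$.

For $n\ge1$, Rouch\'e's theorem gives exactly one solution of $G=i\pi\nu$ in $|\mu-(1+i)\nu|\le1/4$, and it is simple. It is a simple zero of $1+F^2$, and $|\Lambda|>1$ there. By Lemma \ref{det} and \eqref{FD} it is a simple zero of $D_0$.

Consequently, for every $\epsilon>0$, we have $N_n=1$ if $n\ge1$ and $N_n=0$ otherwise. Let $\kappa_n(\epsilon)$ be the zero with label $n$. It is continuous in $\epsilon$, and it is algebraically simple by Lemma \ref{det}. The domain of $\B_\epsilon$ does not depend on $\epsilon$, so $\B_\epsilon$ is an analytic family of type (A) near each $\epsilon>0$, and its isolated simple eigenvalues are analytic \cite[Chapter VII]{Ka}. With Lemma \ref{apriori}, this proves the first item. The third item is \eqref{G}.

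\paragraph{Proof of \eqref{BS}.}
If $|\kappa_n(\epsilon)|\ge C_0\epsilon^2$, then \eqref{BS} follows from \eqref{G2} and \eqref{lip}. Otherwise, since $\kappa_n\to i$ as $\epsilon\to0$, there is $\epsilon_*<\epsilon$ with $|\kappa_n(\epsilon_*)|=C_0\epsilon_*^2$. The first case gives $|\kappa(\nu\epsilon_*)|\le C\epsilon_*^2$. By Lemma \ref{action},
\[
|\kappa(\nu\epsilon)|\le C(\epsilon/\epsilon_*)^{2/3}|\kappa(\nu\epsilon_*)|\le C\epsilon^2 .
\]
So both terms in \eqref{BS} are bounded by $C\epsilon^2$.

\paragraph{Proof of \eqref{small}.}
For $\Lambda$ near $i$, two integrations by parts give $K(-\infty,t)=\frac12\eta(t)+\OO(\epsilon^2)$. Also $\beta=1+\OO(\epsilon)$. For $\Lambda=i+\OO(\epsilon)$ we therefore get, from the residue at $p=-i$,
\[
T=1+\frac\epsilon4\int_\Cc\frac{dp}{p^2(p+i)^2(p-i)^{5/2}}+\OO(\epsilon^2)=1-\frac{13\pi}{64}(1+i)\epsilon+\OO(\epsilon^2).
\]
Insert this in $A(\kappa_n)+\epsilon\log T=i\pi\nu\epsilon$ and use
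\[
A(i+\lambda)=\frac\pi2(1+i)\Big(\lambda+\frac{3\lambda^2}{16i}\Big)+\OO(\lambda^3).
\]
This gives \eqref{small}.

\paragraph{Proof of \eqref{large}.}
For fixed $\epsilon$ and $\Lambda\to\infty$ in $Q$, \eqref{A2} and \eqref{G} give
\[
G=\frac{4}{3\epsilon}\Lambda^{3/2}-\log\frac{4\epsilon\sqrt\Lambda}{\pi}+\OO(|\Lambda|^{-1/2}\log|\Lambda|).
\]
It follows first that $\sqrt{\kappa_n}=e^{i\pi/6}(3\pi\epsilon n/4)^{1/3}(1+\OO(n^{-1}\log n))$. Substituting this in the logarithm yields \eqref{large}.\qed

\section{Resolvent estimates}
We now prove Theorem \ref{T2}. Constants may depend on $\varrho$ or on $\mathcal K$, and $\epsilon$ is small. Let $\mathcal R=\|(\B_\epsilon-\Lambda)^{-1}\|$.

\subsection{The half-plane $\Lambda_r\le\varrho\epsilon$}\label{half}
The vectors
\[
{\bf e}_0=\langle x\rangle^{-1}(1,0,x),\qquad{\bf e}_{\pm1}=2^{-1/2}\big(x\langle x\rangle^{-1},\,\pm i,\,-\langle x\rangle^{-1}\big)
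\]
are orthonormal, have bounded derivatives, and satisfy $M{\bf e}_j=ij\langle x\rangle{\bf e}_j$. Let $(\B_\epsilon-\Lambda){\bf u}={\bf f}$, and write ${\bf u}=\sum\phi_j{\bf e}_j$. The identity
\[
\epsilon^2\|{\bf u}'\|^2-\Lambda_r\|{\bf u}\|^2=\Re\langle{\bf f},{\bf u}\rangle
\]
gives $\mathcal R^{-1}\ge-\Lambda_r$. It also shows that $G_j:=(-\epsilon^2d^2/dx^2+ij\langle x\rangle-\Lambda)\phi_j$ satisfies
\begin{equation}\label{diag}
\|G_j\|\le\|{\bf f}\|+C\epsilon^2(\|{\bf u}'\|+\|{\bf u}\|)\le C(\|{\bf f}\|+\epsilon^{3/2}\|{\bf u}\|).
\end{equation}

\paragraph{Case 1: $0\le\Lambda_i\le1/2$.}
The imaginary part of $\langle G_j,\phi_j\rangle$ gives $\|\phi_{\pm1}\|\le2\|G_{\pm1}\|$. As ${\bf e}_0$ has no second component, $\|u_2\|\le C(\|{\bf f}\|+\epsilon^{3/2}\|{\bf u}\|)$. The matrix $\Sigma M$ is symmetric, so
\[
\Lambda_i\big(\|{\bf u}\|^2-2\|u_2\|^2\big)\le\|{\bf f}\|\,\|{\bf u}\| .
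\]
Hence $\Lambda_i\|{\bf u}\|\le C\|{\bf f}\|$, and so $\mathcal R^{-1}\ge c\dist(\Lambda,\R_+)\ge c\,\delta_\epsilon(\Lambda)$.

\medskip
In the remaining cases $\Lambda_i\ge1/2$, so $\|\phi_j\|\le2\|G_j\|$ for $j=0,-1$. By \eqref{diag},
\begin{equation}\label{red}
\|G_1\|\ge d\,\|\phi_1\|\ \text{ for all }\phi_1,\text{ with }c\epsilon\le d\le1\quad\Longrightarrow\quad\mathcal R^{-1}\ge c'd .
\end{equation}

\paragraph{Case 2: $1/2\le\Lambda_i\le1-\epsilon$.}
We may take $d=1-\Lambda_i$ in \eqref{red}. Together with $\mathcal R^{-1}\ge-\Lambda_r$, this gives $\mathcal R^{-1}\ge c|\Lambda-\kappa_1|\ge c\,\delta_\epsilon(\Lambda)$.

\paragraph{Case 3: $\Lambda_i\ge1+K_0\epsilon$.}
Fix $K_0$ so large that $d:=(\epsilon\tau)^{2/3}\ge100\varrho\epsilon$. Set
\[
x_*=(\Lambda_i^2-1)^{1/2},\qquad\ell=\epsilon/\sqrt d,\qquad y=(|x|-x_*)/\ell .
\]
Then $\langle x\rangle-\Lambda_i$ has the sign of $y$, and $|\langle x\rangle-\Lambda_i|\ge\frac12\tau\ell|y|=\frac12d|y|$.

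Let $\|\phi_1\|=1$ and $\chi=\max(-1,\min(1,y))$. The imaginary part of $\langle G_1,\chi\phi_1\rangle$ gives
\[
\frac d2\int_{|y|>1}|\phi_1|^2dx\le\|G_1\|+d\ell\|\phi_1'\| .
\]
We also have $\int_{|y|\le1}|\phi_1|^2dx\le4\ell\|\phi_1'\|$ and $\ell^2\|\phi_1'\|^2\le(\varrho\epsilon+\|G_1\|)/d$. Therefore
\[
1\le\frac{2\|G_1\|}{d}+6\Big(\frac1{100}+\frac{\|G_1\|}{d}\Big)^{1/2},
\]
which forces $\|G_1\|\ge d/100$. By \eqref{red} and accretivity, $\mathcal R^{-1}\ge c(\epsilon+d+|\Lambda_r|)\ge c\,\delta_\epsilon(\Lambda)$.

\paragraph{Case 4: $1-\epsilon\le\Lambda_i\le1+K_0\epsilon$.}
If $\Lambda_r\le-\epsilon$, then $\mathcal R^{-1}\ge|\Lambda_r|\ge c|\Lambda-\kappa_1|$. Otherwise $\Lambda=i+\epsilon\mu$ with $\mu$ bounded.

We claim that $\|G_1\|\ge c\epsilon\|\phi_1\|$ for $\mu$ in any bounded set, provided that $|\Lambda-\kappa_n^0|\ge\epsilon/4$ for all $n$. If not, the scaling $x=\sqrt\epsilon\,y$ produces a sequence $\epsilon\to0$, with $\mu$ convergent, and unit vectors $\phi$ such that
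\[
\|-\phi''+(iV_\epsilon-\mu)\phi\|\to0,\qquad V_\epsilon=\epsilon^{-1}\big(\sqrt{1+\epsilon y^2}-1\big)\ge c\min(y^2,|y|).
\]
Then $\|\phi'\|$ and $\int V_\epsilon|\phi|^2$ are bounded. A subsequence converges in $L^2$ to an eigenfunction of $-d^2/dy^2+iy^2/2$. The eigenvalues of this operator are $(1+i)(n-\frac12)$, a contradiction.

By \eqref{red}, applied with a larger $\varrho$ if necessary, $\mathcal R\le C/\epsilon$ for bounded $\mu$ outside the discs $|\Lambda-\kappa_n^0|<\epsilon/4$. By Theorem \ref{T1}, $(\Lambda-\kappa_n)(\B_\epsilon-\Lambda)^{-1}$ is holomorphic in the $n$-th disc. The maximum principle gives $\mathcal R\le C/|\Lambda-\kappa_n|$ there. In both situations $\mathcal R\le C/\dist(\Lambda,\sigma(\B_\epsilon))$.

\paragraph{The lower bound.}
We always have $\mathcal R\ge1/\dist(\Lambda,\sigma(\B_\epsilon))$. For $\Lambda_i>1$, let $d$ and $x_*$ be as in Case 3 and put $\ell=\epsilon/\sqrt{\epsilon+d}$. Take ${\bf u}=\psi((x-x_*)/\ell)\,{\bf e}_1(x)$ with a fixed nonzero $\psi\in C_0^\infty$. Since $|\langle x\rangle-\Lambda_i|\le\tau|x-x_*|+|x-x_*|^2$,
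\[
\frac{\|(\B_\epsilon-\Lambda){\bf u}\|}{\|{\bf u}\|}\le C\big(\epsilon^2\ell^{-2}+\tau\ell+\ell^2+|\Lambda_r|\big)\le C(\epsilon+d+|\Lambda_r|).
\]
This completes the proof of \eqref{R1}.\qed

\subsection{Inside the pseudospectrum}
Let $\Lambda\in\mathcal K$ and $\xi_0=\sqrt{\Lambda_r}$. On the real line and in the closed second quadrant we have $\Im p\le-\Lambda_i<-1$. There we take $\gamma=(1+p^{-2})^{1/2}$, $q=p\gamma$ and $S(0)=0$. From $q^2=p^2+1$ we see that $\Im q<0$, that $\Re q$ has the sign of $\Re p$, and that $|\Re q|\ge|\Re p|$. Thus $\Re S$ increases upward along vertical lines. On $\R_+$ it decreases to its minimum $-h/(2\epsilon)$ at $\xi_0$, and then increases.

The substitution $p=-i-t(\Lambda-i)$ in \eqref{A} shows that $A=-2\int_0^{\sqrt{\Lambda-i}}q\,d\xi$. Deforming the path so that $p$ goes from $-\Lambda$ to $-i\Lambda_i$ and then to $-i$, we obtain
\[
\Re A=h-\int_1^{\Lambda_i}\sqrt{s^2-1}\;\Re(\Lambda-is)^{-1/2}\,ds<h .
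\]

We apply \eqref{err} on three kinds of paths: the half-line $[\xi_0,\infty)$; upward vertical rays from points of $(-\infty,0]$; and the segment from $\xi_0$ to $0$ followed by $i\R_+$. On all of them $\int|\omega|\le C$ and $\mathcal V\le C\epsilon$. Also $S-z$ has the same limit along all the vertical rays. We obtain a multiple $N$ of $U_0$ and a multiple $L$ of $U_1$ that equal
\begin{equation}\label{NL}
e^{-S}\big((\gamma^{-1/2},-\gamma^{1/2})+\OO(\epsilon)\big)
\end{equation}
on $[\xi_0,\infty)$ and on $(-\infty,\xi_0]$ respectively.

As $S$ is odd on $\R$, the solution $P=\check L$ equals $e^S((\gamma^{-1/2},\gamma^{1/2})+\OO(\epsilon))$ on $\R_+$. Multiplying $N$ by a factor $1+\OO(\epsilon)$, we may assume $[N,P]=2$. Then $[N,L]=2iF$ by \eqref{F}, and $a:=\frac12[L,P]=1+\OO(\epsilon)$. Hence $L=iFP+aN$.

System \eqref{sys3} commutes with $(v,u,w)(\xi)\mapsto(-v,u,w)(-\xi)$. It is therefore the orthogonal sum of two problems on $\R_+$, with the conditions $v(0)=0$ and $u(0)=0$. These conditions are satisfied respectively by
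\[
E=L\pm P=\Delta P+aN,\qquad\Delta=iF\pm1,\qquad[N,E]=2\Delta .
\]
By \eqref{wr}, the resolvent of each problem is the sum of the bounded map ${\bf g}\mapsto(0,0,g_3/p)$ and the integral operator with kernel
\[
\frac1{2\epsilon\Delta}\begin{cases}{\bf N}(\xi)\otimes\Sigma{\bf E}(\xi'),&\xi'<\xi,\\{\bf E}(\xi)\otimes\Sigma{\bf N}(\xi'),&\xi<\xi'.\end{cases}
\]

Let $\boldsymbol\Psi={\bf E}$ on $[0,\xi_0]$ and $\boldsymbol\Psi=a{\bf N}$ on $(\xi_0,\infty)$. Subtract from the kernel the rank-one kernel $\boldsymbol\Psi(\xi)\otimes\Sigma\boldsymbol\Psi(\xi')/(2\epsilon a\Delta)$. The difference vanishes when $\xi_0$ separates $\xi$ and $\xi'$. Otherwise it equals
\[
\frac{{\bf N}(\xi)\otimes\Sigma{\bf P}(\xi')}{2\epsilon}\quad(\xi_0<\xi'<\xi),\qquad
-\frac{{\bf P}(\xi)\otimes\Sigma{\bf E}(\xi')}{2\epsilon a}\quad(\xi'<\xi<\xi_0),
\]
with symmetric expressions for $\xi<\xi'$. We have $|{\bf E}|\le Ce^{-\Re S}$ on $[0,\xi_0]$, and $|\Re q|\ge\xi_0|\xi-\xi_0|$ on $\R_+$. So the difference is bounded by
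\[
C\epsilon^{-1}e^{-|\Re S(\xi)-\Re S(\xi')|}\le C\epsilon^{-1}e^{-c(\xi-\xi')^2/\epsilon},
\]
and it defines an operator of norm $\OO(\epsilon^{-1/2})$.

The rank-one operator has norm $\|\boldsymbol\Psi\|^2/(2\epsilon|a\Delta|)$. At $\xi_0$ we have
\[
\gamma=\tau,\qquad|\gamma|+|\gamma|^{-1}(1+|p|^{-2})=\frac2\tau,\qquad\epsilon\Re S''=\frac{2\xi_0}\tau .
\]
Since $P$ is bounded on $[0,\xi_0]$, Laplace's method and \eqref{NL} give
\[
\|\boldsymbol\Psi\|^2=\frac2\tau\Big(\frac{\pi\tau\epsilon}{2\xi_0}\Big)^{1/2}e^{h/\epsilon}\,\big(1+\OO(\epsilon)\big).
\]
Finally, $F=e^{A/\epsilon}(1+\OO(\epsilon))$ by \eqref{G2}, and $h>\max(0,\Re A)$. So the rank-one term exceeds the remainder by an exponentially large factor. Taking the larger of the two norms gives \eqref{R2}.\qed

\end{document}
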